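\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\RP}{\mathscr C}
\newcommand{\TF}{\mathcal T}
\newcommand{\Sol}{\mathsf S}
\newcommand{\df}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Pathwise well-posedness and the Wong--Zakai theorem\\ for the Dean--Kawasaki equation with correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

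\begin{document}
\maketitle

\begin{abstract}
We prove pathwise well-posedness of the Dean--Kawasaki equation with spatially correlated noise, without regularizing the square root. For almost every Brownian rough path, and for every Cameron--Martin path, there is a unique pathwise kinetic solution from every nonnegative integrable initial datum, and the solution is continuous with respect to the noise at that path. This yields the Wong--Zakai theorem and the Stroock--Varadhan support theorem. The results hold for every diffusion exponent $m\in(0,\infty)$, on the torus for arbitrary smooth noise modes, and in bounded domains with Dirichlet conditions for compactly supported modes. For stationary nondegenerate noise on the torus they extend to the coefficients $u^\gamma$ with $0<\gamma<1/2$.
\end{abstract}

\section{Introduction}

This paper is about nonnegative solutions of the generalized Dean--Kawasaki equation
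\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tu=\Delta u^m+\sum_{k=1}^n\nabla\cdot\big(u^\gamma e_k(x)\big)\circ dz^k_t&&\text{in }\T^d\times(0,T),\\
&u=u_0&&\text{on }\T^d\times\{0\},
\end{aligned}\right.
\end{equation}
where $e_1,\dots,e_n$ are smooth vector fields and $z$ is a geometric rough path. For Brownian $z$, the choice $m=1$, $\gamma=1/2$ is the equation of Dean and Kawasaki \cite{Dea,Kaw} with spatially correlated noise. More generally, $\gamma=m/2$ is the choice prescribed by fluctuating hydrodynamics.

We show that \eqref{eq} is well-posed for almost every Brownian rough path, simultaneously for all initial data in $L^1_+$ (cf.\ Theorem \ref{t:wp}), and that the solution is continuous in the noise at each of these paths (cf.\ Theorem \ref{t:cont}). The solution is a stochastic kinetic solution of the Stratonovich equation (cf.\ Theorem \ref{t:ito}). The Wong--Zakai and support theorems follow (cf.\ Theorem \ref{t:wz}). We also treat the Dirichlet problem (cf.\ Theorem \ref{t:dir}).

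Two theories for \eqref{eq} have been developed. The \emph{pathwise} theory originates in the work of Lions, Perthame and Souganidis \cite{LPS} and Gess and Souganidis \cite{GS} on conservation laws. It was extended to nonlinear diffusions on the torus by Fehrman and Gess \cite{FG19}, and to the Dirichlet problem by Clini \cite{Cli}. It gives continuity in the noise, but for Brownian signals it needs about six derivatives of the noise coefficient. Clini \cite[Remark 2.1]{Cli} explains that the intended coefficient is a nonsmooth one such as $\sqrt u$, which must be smoothed before the theory applies. The recent pathwise theory of Lin, Popat and Wu \cite{LPW}, for a related hypoelliptic equation, assumes a spatially homogeneous $C^2$ flux.

The \emph{probabilistic} theory needs much less regularity \cite{DG}. Fehrman and Gess \cite{FG24} reached the square root for stationary noise. Fehrman \cite{Feh} allowed nonstationary noise with uniformly elliptic covariance, and Popat \cite{Pop} studied bounded domains. These works start from the It\^o form of the equation. They do not give continuity in the noise. To our knowledge it was not known whether their solutions are the limits of solutions driven by smooth approximations of the noise, which is the usual justification for the Stratonovich interpretation.

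Our results close this gap, and they also cover equations outside the probabilistic theory just described. For $\gamma=1/2$ the noise may be nonstationary and degenerate at the same time. For stationary nondegenerate noise we allow $0<\gamma<1/2$, whereas \cite{FG24} requires $\gamma\ge1/2$. In particular we obtain the case $\gamma=m/2$ for every $m\in(0,\infty)$, fast diffusion included. On the other hand, we need finitely many smooth modes, while \cite{FG24} allows infinitely many $C^1$ modes, and we obtain no rate of convergence.

\subsection{Structure of the paper}
Section \ref{s:main} contains the hypotheses and the results. Solutions are defined in Section \ref{s:def}, and the basic comparison estimate is proved in Section \ref{s:comp}. Section \ref{s:ex} proves well-posedness and continuity for a class of paths that we call admissible, and Section \ref{s:bm} shows that Brownian paths are admissible. The Dirichlet problem is treated in Section \ref{s:dir}. Appendix \ref{s:rp} lists the facts about rough paths that we use.

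\subsection{Overview of the methods}
As in \cite{LPS,GS,FG19,Cli}, we use the kinetic formulation of Chen and Perthame \cite{CP} and remove the noise by transporting the test functions. As in \cite{FG24}, the test functions vanish near the vacuum $u=0$.

The difficulty is the flow of mass through the vacuum. At density $a$ the characteristics have speed $a^{\gamma-1}$. An $\alpha$-H\"older path can therefore move a mass of order $a$ across this level in time $a^{(1-\gamma)/\alpha}$. The resulting bound $a^{1-(1-\gamma)/\alpha}$ on the total flux diverges as $a\to0$ when $\gamma\le1/2$ and $\alpha<1/2$. So we cannot expect to remove a cutoff at small densities using the rough path norm alone.

Instead, we compare every solution with a \emph{patched solution}. This is a function that solves the exact equation on each interval of a finite partition, stays away from $0$ and $\infty$, and may jump at the partition times. The sum of the $L^1$-norms of its jumps is its \emph{defect}. A patched solution never meets the singularity. We show that it approximates, up to its defect, every solution driven by a nearby rough path. Hence existence, uniqueness and continuity all hold at any path that has patched solutions of arbitrarily small defect. The point is that this condition concerns only the limiting path. No estimate near the vacuum is needed for the approximating paths.

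For Brownian motion we can then check the condition by It\^o calculus. We truncate the solution to $[a,b]$ on a fine time grid. Each unit of mass added at level $a$ lowers the entropy $\int u\log u$ by about $\log(1/a)$. For stationary noise and $\gamma=1/2$, the noise produces entropy at a bounded rate, as observed in \cite{FG24}. So the added mass tends to zero with $a$. For nonstationary noise the production rate can itself be of order $\log(1/a)$, and we cancel this term with an approximate corrector. For $\gamma<1/2$ we control it by adapting an $H^{-1}$ estimate of Fehrman \cite{Feh}. The truncation is a discrete obstacle problem; the obstacle problem for the It\^o equation is studied, for a different purpose, in \cite{LZ}.

\section{Preliminaries and main results}\label{s:main}

\subsection{Hypotheses and notations}
We fix $T>0$ and a flat torus $\T^d$ of any period. We write $\|\cdot\|_1$ for the $L^1(\T^d)$-norm, $L^1_+$ for the nonnegative integrable functions, and $u_t=u(\cdot,t)$. We set $\Phi(\xi)=\xi^m$ and $\sigma(\xi)=\xi^\gamma$. Throughout, we assume
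\begin{equation}\label{H1}
m\in(0,\infty),\qquad 0<\gamma\le\max\Big\{1,\frac{m+1}2\Big\},\qquad e_1,\dots,e_n\in C^\infty(\T^d;\R^d).
\end{equation}
Only when $\gamma<1/2$, we also assume that, for a constant $\lambda>0$,
\begin{equation}\label{H2}
\sum_ke_k\otimes e_k=\lambda I,\qquad\sum_k(\nabla\cdot e_k)\,e_k=0 .
\end{equation}
The usual Fourier truncations of space-time white noise satisfy \eqref{H2}.

Fix $\alpha\in(1/3,1/2)$. Let $(\RP,d_\alpha)$ be the space of geometric $\alpha$-H\"older rough paths over $\R^n$ on $[0,T]$, and put $\|z\|=d_\alpha(z,0)$. Paths in $H^1([0,T];\R^n)$ are identified with their canonical lifts. Finally, $B$ is an $n$-dimensional Brownian motion for a filtration satisfying the usual conditions, and $\B$ is its Stratonovich lift.

\subsection{Main results}
Solutions are understood in the sense of Definition \ref{d:sol}.

\begin{theorem}\label{t:wp}
There is a dense $G_\delta$ set $\A\subset\RP$, containing $H^1([0,T];\R^n)$ and satisfying $\p(\B\in\A)=1$, with the following property. For every $z\in\A$ and $u_0\in L^1_+$, equation \eqref{eq} has a unique pathwise kinetic solution $\Sol(u_0,z)\in C([0,T];L^1_+)$. Moreover,
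\[
\sup_{t\le T}\|\Sol(u_0,z)_t-\Sol(u_0',z)_t\|_1\le\|u_0-u_0'\|_1\qquad\text{for all }u_0,u_0'\in L^1_+ .
\]
\end{theorem}

\begin{theorem}\label{t:cont}
Let $z\in\A$. Suppose that $z^j\to z$ in $\RP$ and $u_0^j\to u_0$ in $L^1_+$. If $u^j$ is any pathwise kinetic solution with path $z^j$ and initial datum $u^j_0$, then
\[
\lim_{j\to\infty}\sup_{t\le T}\|u^j_t-\Sol(u_0,z)_t\|_1=0 .
\]
\end{theorem}

\begin{remark}\label{r:reg}
The proof also applies when $z^j$ is smooth and $u^j$ is a nonnegative classical solution of an equation whose coefficients $\Phi_j,\sigma_j$ agree with $\Phi,\sigma$ on $[1/j,j]$. Thus the square root and the noise may be smoothed at the same time, at unrelated rates, and the limit is always the same.
\end{remark}

The next result connects $\Sol$ with the probabilistic theory. The notion of stochastic kinetic solution is that of \cite[Definition 3.4]{FG24}, and we recall it in Section \ref{s:bm}.

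\begin{theorem}\label{t:ito}
Let $u_0\in L^1_+$, and if $\gamma>1/2$ assume also that $u_0\in L^2$. Then $\Sol(u_0,\B)$ is a stochastic kinetic solution of the Stratonovich equation \eqref{eq}. In particular, it is the solution of \cite{FG24} whenever the uniqueness theorem of that paper applies.
\end{theorem}

\begin{theorem}\label{t:wz}
Let $u_0\in L^1_+$.
\begin{itemize}
\item[(i)] Let $B^j$ be random paths in $H^1$ with $d_\alpha(B^j,\B)\to0$ almost surely, respectively in probability. Then $\Sol(u_0,B^j)\to\Sol(u_0,\B)$ in $C([0,T];L^1)$ in the same sense. For the dyadic piecewise linear interpolations of $B$, convergence holds outside a null set that does not depend on $u_0$.
\item[(ii)] The support of the law of $\Sol(u_0,\B)$ in $C([0,T];L^1)$ is the closure of $\{\Sol(u_0,g):g\text{ smooth}\}$.
\end{itemize}
\end{theorem}

\begin{remark}
The set $\A$ works for all initial data and all starting times at once. Uniqueness therefore gives the cocycle identity for all times and data outside a single null set. See \cite{FGG} for a probabilistic construction of random dynamical systems for conservative equations.
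\end{remark}

\begin{theorem}\label{t:dir}
Let $Q\subset\R^d$ be a smooth bounded domain, let $e_k\in C_c^\infty(Q;\R^d)$, and let $\gamma\ge1/2$. Embed $\bar Q$ in a large torus, and let $\A$ be the corresponding set. For every $z\in\A$ and $u_0\in L^1_+(Q)$, equation \eqref{eq} in $Q$, with $u=0$ on $\partial Q$, has a unique solution in the sense of Definition \ref{d:dir}. The solution map is an $L^1$-contraction in $u_0$, it is continuous from $L^1_+(Q)\times\A$ to $C([0,T];L^1(Q))$, and it satisfies the conclusions of Theorem \ref{t:wz}.
\end{theorem}

The space $L^2(Q)$ has an orthonormal basis in $C_c^\infty(Q)$. So Theorem \ref{t:dir} covers truncations of white noise of the kind proposed in \cite[Remark 2.1]{Cli}, with the exact square root.

The set $\A$ that we construct can be a proper subset of $\RP$ (cf.\ Remark \ref{r:area}). We do not decide whether the solution map has a continuous extension to all of $\RP$.

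\section{Definition and motivation of pathwise kinetic solutions}\label{s:def}

Points of $\T^d\times\R$ are written $w=(x,\xi)$. The kinetic function of $u\ge0$ is $\chi(w)=\one_{\{\xi<u(x)\}}$, and $\langle\chi,\psi\rangle=\int\chi\psi\,dw$. The letter $J$ always denotes a compact interval in $(0,\infty)$, and $P_J$ is the projection of $\R$ onto $J$. Let $\TF_J$ be the space of smooth functions of $w$ that vanish for $\xi$ below $J$ and equal a constant for $\xi$ above $J$. Let $\TF=\bigcup_J\TF_J$. On $\{\xi>0\}$ consider the divergence-free vector fields
\[
V_k=-\sigma'(\xi)\,e_k\cdot\nabla_x+\sigma(\xi)(\nabla\cdot e_k)\,\partial_\xi .
\]
If $P_Ju\in H^1$ for every $J$, then $\nabla_w\chi=(\nabla u,-1)\,\delta_{u(x)}(d\xi)\,dx$ on $\{\xi>0\}$. Hence, for $\psi\in\TF$,
\begin{equation}\label{ibp}
\langle\chi,\Phi'\Delta_x\psi\rangle=-\int\Phi'(u)\nabla u\cdot\nabla_x\psi(x,u)\,dx,\qquad
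\langle\chi,V_k\psi\rangle=\int\psi(x,u)\,\nabla\cdot(\sigma(u)e_k)\,dx ,
\end{equation}
where the second identity requires that $\psi$ has compact support or that $u$ is bounded. Derivatives of $\psi$ are always taken before substituting $\xi=u(x)$.

Given $J$, replace $\sigma$ by a function $\tilde\sigma\in C_c^\infty((0,\infty))$ that equals $\sigma$ near $J$. The modified fields $\tilde V_k$ generate a measure preserving flow $X_{s,t}$ of the equation $dX=\sum_k\tilde V_k(X)\circ dz^k$, which we call a flow cut off outside $J$. A \emph{transported test function} on $[s,t]$ is a family $\psi_r=\psi_t\circ X_{r,t}$, $r\in[s,t]$, all of whose members belong to $\TF_J$. It does not depend on the choice of $\tilde\sigma$, because it is determined by characteristics that stay in $\T^d\times J$.

If $z$ is smooth, then $\partial_r\psi_r+\sum_k\dot z^kV_k\psi_r=0$. The chain rule and \eqref{ibp} then show that a positive classical solution of \eqref{eq} satisfies \eqref{kin} below, with equality in \eqref{q}.

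\begin{definition}\label{d:sol}
Let $z\in\RP$ and $[s_0,t_0]\subset[0,T]$. A function $u\in C([s_0,t_0];L^1_+)$ is a \emph{subsolution} driven by $z$ if the following hold.
\begin{itemize}
\item[(i)] For every $J$, we have $P_Ju\in L^2([s_0,t_0];H^1(\T^d))$.
\item[(ii)] There is a measure $q$ on $\T^d\times(0,\infty)\times(s_0,t_0]$, finite on $\{\xi\in J\}$ for every $J$, such that
\begin{equation}\label{q}
q\ge\Phi'(u)|\nabla u|^2\,\delta_u(d\xi)\,dx\,dr ,
\end{equation}
and such that, for all $s<t$ and every transported test function on $[s,t]$,
\begin{equation}\label{kin}
\langle\chi_t,\psi_t\rangle-\langle\chi_s,\psi_s\rangle=\int_s^t\langle\chi_r,\Phi'\Delta_x\psi_r\rangle\,dr-\int_{\{s<r\le t\}}\partial_\xi\psi_r\,dq .
\end{equation}
\end{itemize}
A \emph{pathwise kinetic solution}, or simply a solution, is a subsolution for which $\|u_t\|_1$ is constant. A solution is \emph{regular with range $J$} if it takes values in $J$ and $q$ is concentrated on $\{\xi\in J\}$.
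\end{definition}

We abbreviate $q(\T^d\times J\times(s,t])$ by $q(J;s,t)$.

\begin{lemma}\label{l:en}
Given $J$ and $R$, there are $h,C>0$ such that every subsolution driven by a path with $\|z\|\le R$ satisfies
\[
q(J;s,t)\le C\big(\|u_t-u_s\|_1+(t-s)^\alpha\big)\qquad\text{if }0<t-s\le h .
\]
In particular $q$ has no atoms in time, and $q(J;s_0,t_0)\le C'(1+\sup_t\|u_t\|_1)$ with $C'=C'(J,R)$.
\end{lemma}

\begin{proof}
Choose a nondecreasing $\theta=\theta(\xi)\in\TF$ with $\theta'=1$ near $J$. Let $\Pi_r$ be the $\xi$-component of $X_{r,t}$, for a flow cut off outside a larger interval. By \eqref{A1}, if $h$ is small, $\psi_r=\theta(\Pi_r)$ is a transported test function on $[s,t]$. Its derivative $\partial_\xi\psi_r=\theta'(\Pi_r)\partial_\xi\Pi_r$ is nonnegative, and is at least $1/2$ on $\{\xi\in J\}$. Also $\|\psi_s-\psi_t\|_{L^1}\le C(t-s)^\alpha$ and $\|\Phi'\Delta_x\psi_r\|_{L^1}\le C$. The claim follows from \eqref{kin}.
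\end{proof}

\begin{lemma}\label{l:closed}
Let $z^j\to z$ in $\RP$, and let $u^j:[s_0,t_0]\to L^1_+$ converge uniformly to a continuous function $u$. Suppose that $u^j$, which need not be continuous, satisfies (i) and (ii) for $z^j$, except that \eqref{kin} holds up to an error of at most $\eps_j\sup|\psi|$, with $\eps_j\to0$. Then $u$ is a subsolution driven by $z$, and its measure is a vague limit point of the measures $q^j$.
\end{lemma}

\begin{proof}
The bound of Lemma \ref{l:en} holds for $q^j$ with an additional term $C\eps_j$. So a subsequence converges vaguely on $\T^d\times(0,\infty)\times[s_0,t_0]$ to a measure $q$. By the same bound and the continuity of $u$, the limit has no atoms in time. By \eqref{q}, $P_Ju^j$ is bounded in $L^2H^1$, which gives (i). If $\phi\ge0$ is continuous and compactly supported in $\{\xi>0\}$, then $(\phi(x,u^j,r)\Phi'(u^j))^{1/2}\nabla u^j$ converges weakly in $L^2$ to the same expression for $u$. Lower semicontinuity gives \eqref{q}. Finally, let $\psi_r=\psi_t\circ X_{r,t}$ be a transported test function for $z$. By \eqref{A1}, for large $j$ the family $\psi_t\circ X^j_{r,t}$ is a transported test function for $z^j$, and it converges to $\psi_r$ in $C^2$, uniformly in $r$. So \eqref{kin} passes to the limit.
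\end{proof}

\section{Comparison with regular solutions}\label{s:comp}

The next proposition compares an arbitrary subsolution with a regular solution. Only densities close to the range of the regular solution enter, so the singularity of $\sigma$ plays no role. The doubling of variables is that of \cite{CP}, and the time splitting follows \cite{GS,FG19}.

\begin{proposition}\label{p:comp}
Let $J=[a,b]$, let $R,\mu,\vartheta>0$, and let $\mathcal K\subset L^1$ be compact. There is $\delta_0>0$ with the following property. Let $\|z\|,\|z'\|\le R$ and $d_\alpha(z,z')\le\delta_0$. Let $u$ be a subsolution on $[s_0,t_0]$ driven by $z$, with $\sup_t\|u_t\|_1\le\mu$. Let $v$ be a regular solution driven by $z'$, with range $J$ and $v_{s_0}\in\mathcal K$. Then
\begin{equation}\label{c1}
\sup_t\|(u_t-v_t)_+\|_1\le\|(u_{s_0}-v_{s_0})_+\|_1+\vartheta .
\end{equation}
If $u$ is a solution, then also
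\begin{equation}\label{c2}
\sup_t\|u_t-v_t\|_1\le\|u_{s_0}-v_{s_0}\|_1+2\vartheta .
\end{equation}
In particular, when $z=z'$, both inequalities hold with $\vartheta=0$.
\end{proposition}

\begin{proof}
Inequality \eqref{c2} follows from \eqref{c1}, conservation of mass, and the identity $|f|=2f_+-f$. We prove \eqref{c1}. Constants may depend on $J$, $R$ and $\mu$. We use \eqref{kin} only for test functions in $\TF_{[a/8,8b]}$.

\medskip\noindent\textbf{Step 0: Set up.}
Let $X,X'$ be the flows of $z,z'$, cut off outside $[a/8,8b]$, and let $\delta=d_\alpha(z,z')$. Let $\kappa_\eps$ be a standard even mollifier on $\R^{d+1}$, positive near the origin, and let $K_\eps=\kappa_\eps*\kappa_\eps$. Take $h$ and $\eps$ small, assume $\delta\le\eps$, and fix $s<t$ with $t-s\le h$. For $r\in[s,t]$ and $w'=(y,\eta)$, set
\[
\Psi_r(w,w')=K_\eps(X_{r,t}w-X'_{r,t}w'),\qquad D(r)=\iint\Psi_r(w,w')\,\chi^u_r(w)\big(1-\chi^v_r(w')\big)\,dw\,dw' .
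\]
The flows preserve measure, so $\Psi_r$ has integral one in each variable. By \eqref{A1},
\begin{equation}\label{k1}
0\le\Psi_r\le C\eps^{-d-1}\one_{\{|w-w'|\le C\eps\}} .
\end{equation}
On the support of $\Psi_r$, \eqref{A1} also gives $|DX_{r,t}(w)-DX'_{r,t}(w')|\le C(h^\alpha\eps+\delta)$. Therefore
\begin{equation}\label{k2}
\int|(\nabla_w+\nabla_{w'})\Psi_r|\,dw+\int|(\nabla_w+\nabla_{w'})\Psi_r|\,dw'\le C(h^\alpha+\delta/\eps).
\end{equation}
Put $\mathcal E(s,t)=(t-s)+(q^u+q^v)([a/2,2b];s,t)$. This is additive, and $\mathcal E(s_0,t_0)\le C$ by Lemma \ref{l:en}.

\medskip\noindent\textbf{Step 1: Doubling of variables.}
Let $F(r,p)=\langle\chi^u_r,\kappa_\eps(X_{r,t}\cdot-p)\rangle$, and define $G$ in the same way from $v$ and $X'$. Then $D=\int F(1-G)\,dp$. The factor $1-G$ vanishes when the $\xi$-component of $p$ is below $3a/4$, and equals one when it is above $3b/2$. Let $\theta(\xi)$ be smooth, equal to $0$ below $2b$ and to $1$ above $3b$. Then
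\[
D(r)=\langle\chi^u_r,(\kappa_\eps*\theta)\circ X_{r,t}\rangle+\int F(1-G)(1-\theta)\,dp .
\]
Equation \eqref{kin} applies to the first term. In the second we may restrict $p$ to $\T^d\times[a/2,3b]$. For such $p$, \eqref{kin} and Lemma \ref{l:en} show that $F$ and $G$ are continuous and of bounded variation in $r$. The product rule, Fubini's theorem and \eqref{ibp} give
\begin{equation}\label{D}
\begin{aligned}
D(t)-D(s)={}&-\int_s^t\!\!\int\Phi'(u)\nabla u\cdot\nabla_x\psi^u(x,u)-\int\partial_\xi\psi^u\,dq^u\\
&+\int_s^t\!\!\int\Phi'(v)\nabla v\cdot\nabla_y\psi^v(y,v)+\int\partial_\eta\psi^v\,dq^v ,
\end{aligned}
\end{equation}
where $\psi^u(w)=\int\Psi_r(1-\chi^v_r)\,dw'$ and $\psi^v(w')=\int\Psi_r\chi^u_r\,dw$. The gradient of $\psi^u$ is supported in $\{a/2\le\xi\le2b\}$. Since $v$ is regular, the gradient of $\psi^v$ is evaluated only at $\eta\in J$.

\medskip\noindent\textbf{Step 2: Cancellation.}
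Write $\nabla_w\Psi=-\nabla_{w'}\Psi+(\nabla_w+\nabla_{w'})\Psi$ and integrate by parts, and do the same for $\nabla_{w'}\Psi$. In the ranges just described we obtain
\[
\nabla_w\psi^u=\int\Psi_r(w,y,v(y))\,(-\nabla v(y),1)\,dy+E^u,\qquad
\nabla_{w'}\psi^v=\int\Psi_r(x,u(x),w')\,(\nabla u(x),-1)\,dx+E^v ,
\]
where $|E^u|+|E^v|\le C(h^\alpha+\delta/\eps)$ by \eqref{k2}. By \eqref{q}, these errors contribute at most $C(h^\alpha+\delta/\eps)\mathcal E(s,t)$ to \eqref{D}. By \eqref{q} again, the other terms are at most
\[
\int_s^t\!\!\iint\Psi_r(x,u,y,v)\Big[(\Phi'(u)+\Phi'(v))\nabla u\cdot\nabla v-\Phi'(u)|\nabla u|^2-\Phi'(v)|\nabla v|^2\Big]dx\,dy\,dr ,
\]
with $u=u_r(x)$ and $v=v_r(y)$. The bracket equals
\[
-\big|\sqrt{\Phi'(u)}\nabla u-\sqrt{\Phi'(v)}\nabla v\big|^2+\big(\sqrt{\Phi'(u)}-\sqrt{\Phi'(v)}\big)^2\,\nabla u\cdot\nabla v .
\]
On the support of $\Psi_r$ it is therefore at most $C\eps^2(|\nabla u|^2+|\nabla v|^2)$. By \eqref{k1}, the integral is at most $C\eps\,\mathcal E(s,t)$. Thus
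\begin{equation}\label{step}
D(t)\le D(s)+C(h^\alpha+\eps+\delta/\eps)\,\mathcal E(s,t).
\end{equation}

\medskip\noindent\textbf{Step 3: The modulus of continuity of $v$.}
Let $N_r(p)=\|\chi^v_r(\cdot+p)-\chi^v_r\|_{L^1(\T^d\times\R)}$ and $\omega_r(\eps)=\sup_{|p|\le\eps}N_r(p)$. The function $N_r$ is even and subadditive, and $\omega_r(\eps)\le C\eps(1+\|\nabla v_r\|_{L^2})$. Since $\|(u_r-v_r)_+\|_1=\int\chi^u_r(1-\chi^v_r)\,dw$, the bound \eqref{k1} gives
\begin{equation}\label{Dw}
\big|D(r)-\|(u_r-v_r)_+\|_1\big|\le C\omega_r(\eps).
\end{equation}
Now apply Steps 0--2 to the pair $(v,v)$, with $\delta=0$ and $h=\eps$. In this case $D(t)=\frac12\int K_\eps N_t\,dp$. Averaging the inequality $N_t(p)\le N_t(p-p')+N_t(p')$ over $p'$ in a small ball, and using subadditivity once more, gives $\omega_t(\eps)\le CD(t)$. So \eqref{step} and \eqref{Dw} imply
\[
\omega_t(\eps)\le C(\omega_s(\eps)+\eps^\alpha)\qquad\text{if }0\le t-s\le\eps .
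\]
If $t\le s_0+\eps$, take $s=s_0$. Otherwise, since $\iint|\nabla v|^2\le C$, we can choose $s\in[t-\eps,t]$ with $\|\nabla v_s\|^2_{L^2}\le C/\eps$, so that $\omega_s(\eps)\le C\eps^{1/2}$. In both cases
\begin{equation}\label{mod}
\omega_t(\eps)\le C(\omega_{s_0}(\eps)+\eps^\alpha).
\end{equation}

\medskip\noindent\textbf{Step 4: Time splitting.}
Divide $[s_0,t]$ into at most $1+T/h$ intervals of length at most $h$. Summing \eqref{step} and using \eqref{Dw} and \eqref{mod}, we find
\[
\|(u_t-v_t)_+\|_1\le\|(u_{s_0}-v_{s_0})_+\|_1+Ch^{-1}(\omega_{s_0}(\eps)+\eps^\alpha)+C(h^\alpha+\eps+\delta/\eps).
\]
As $\eps\to0$, $\omega_{s_0}(\eps)\to0$ uniformly for $v_{s_0}\in\mathcal K$. We conclude by choosing first $h$, then $\eps$, then $\delta_0$.
\end{proof}

\section{Existence, uniqueness and continuity for admissible paths}\label{s:ex}

We begin with short time existence away from the vacuum.

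\begin{lemma}\label{l:loc}
Given $J=[a,b]$ and $R$, there is $h_0=h_0(J,R)>0$ with the following property. If $\|z\|\le R$, $0<t-s\le h_0$, and $v_s$ takes values in $J$, then there is a regular solution on $[s,t]$ starting from $v_s$, with range $[a/2,2b]$. It is unique, and it depends continuously on $(v_s,z|_{[s,t]})$.
\end{lemma}

\begin{proof}
First let $z$ and $v_s$ be smooth. Replace $\sigma$ by a cutoff $\tilde\sigma$ that equals $\sigma$ near $[a/2,2b]$. Small and large positive constants solve the modified equation, which is uniformly parabolic between them. So it has a global classical solution $v$ lying between these constants \cite[Chapter V]{LSU}.

Let $\Pi_r$ be the $\xi$-component of $X_{r,s}$, and put $Y(x,r)=\Pi_r(x,v(x,r))$. Since $\Pi$ is constant along characteristics,
\[
\partial_rY=\partial_\xi\Pi_r\,\Delta\Phi(v)+\tilde\sigma'(v)\sum_k\dot z^k\,e_k\cdot\nabla Y .
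\]
By \eqref{A1}, $\|\Pi_r-\xi\|_{C^2}\le Ch_0^\alpha$, with $C=C(J,R)$. Take $h_0$ so small that $\partial_\xi\Pi_r\ge1/2$. At a spatial minimum of $Y$, the relation $\nabla Y=0$ gives $|\nabla v|\le C$, and then $\Delta Y\ge0$ gives $\Delta v\ge-C$. Hence $\partial_rY\ge-C$ at such a point. In the same way $\partial_rY\le C$ at a maximum. It follows that $a-Ch_0^\alpha\le v\le b+Ch_0^\alpha$ on $[s,t]$. For small $h_0$, $v$ takes values in $[a/2,2b]$, so it is a regular solution of the original equation.

In general, approximate $z$ and $v_s$ by smooth data. By \eqref{c2}, the solutions form a Cauchy sequence in $C([s,t];L^1)$. By Lemma \ref{l:closed}, the limit is a regular solution. Uniqueness and continuity also follow from \eqref{c2}.
\end{proof}

\begin{definition}\label{d:adm}
A function $v:[s,T]\to L^1_+$ is a \emph{patched solution} if there is a partition $s=t_0<\dots<t_N=T$ such that, on each $[t_i,t_{i+1})$, $v$ agrees with a regular solution defined on $[t_i,t_{i+1}]$, and $v_T=v_{T-}$. Its \emph{defect} from $u_0\in L^1_+$ is
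\[
\df(v)=\|v_s-u_0\|_1+\sum_{0<i<N}\|v_{t_i}-v_{t_i-}\|_1 .
\]
A path $z\in\RP$ is \emph{admissible} if, for every $s\in[0,T)$ and $u_0\in L^1_+$, it drives patched solutions on $[s,T]$ with arbitrarily small defect from $u_0$. We denote the set of admissible paths by $\A$.
\end{definition}

\begin{proposition}\label{p:adm}
Let $z\in\A$, $s\in[0,T)$ and $u_0\in L^1_+$.
\begin{itemize}
\item[(i)] There is a unique solution $u$ on $[s,T]$ with $u_s=u_0$. Every patched solution $v$ satisfies $\sup_t\|u_t-v_t\|_1\le\df(v)$.
\item[(ii)] Every subsolution $u'$ driven by $z$ satisfies $\|(u'_t-u_t)_+\|_1\le\|(u'_s-u_s)_+\|_1$ for $t\geq s$.
\item[(iii)] If $u^j$ are solutions driven by $z^j\to z$ and $u^j_s\to u_0$ in $L^1$, then $u^j\to u$ in $C([s,T];L^1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply \eqref{c2}, with $\vartheta=0$, on the intervals of a common partition. This shows that two patched solutions satisfy $\sup_t\|v_t-v'_t\|_1\le\df(v)+\df(v')$. So patched solutions whose defects tend to zero converge uniformly. The limit $u$ is continuous, starts from $u_0$ and has constant mass. A patched solution satisfies \eqref{kin} up to an error $\df(v)\sup|\psi|$. By Lemma \ref{l:closed}, $u$ is a solution. The same use of \eqref{c2} shows that any solution starting from $u_0$ lies within $\df(v)$ of any patched solution $v$. This proves (i).

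For (ii), apply \eqref{c1} on each interval of $v$ and use (i). We get $\|(u'_t-u_t)_+\|_1\le\|(u'_s-u_0)_+\|_1+2\df(v)$, and $\df(v)$ is arbitrarily small.

For (iii), fix a patched solution $v$ driven by $z$, and apply \eqref{c2} to $u^j$ and $v$ on each of its finitely many intervals. This gives $\limsup_j\sup_t\|u^j_t-v_t\|_1\le\df(v)$. By (i), $\limsup_j\sup_t\|u^j_t-u_t\|_1\le2\df(v)$.
\end{proof}

For a fixed $v$, the proof of (iii) uses the equation for $u^j$ only with test functions in a fixed space $\TF_J$. This justifies Remark \ref{r:reg}.

\begin{lemma}\label{l:G}
Let $\mathcal O(s,u_0,\eps)$ be the set of paths that drive a patched solution on $[s,T]$ with defect less than $\eps$ from $u_0$. This set is open. Moreover, $\A$ is the intersection of these sets over rational $s$ and $\eps$ and over $u_0$ in a countable dense family of smooth positive functions.
\end{lemma}

\begin{proof}
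Let $v$ be such a patched solution for $z$, with values in $J$. Refine its partition so that the mesh is at most $h_0(J,\|z\|+1)$. For $z'$ close to $z$, solve the equation on each $[t_i,t_{i+1}]$ starting from $v_{t_i}$. By \eqref{c2}, the defect of the resulting patched solution tends to $\df(v)$ as $z'\to z$. So the set is open.

The defect is $1$-Lipschitz in $u_0$, so a dense family of data suffices. If $s$ is irrational, approximate $u_0$ by a smooth positive function, use Lemma \ref{l:loc} to reach a rational time, and continue from there.
\end{proof}

\begin{remark}\label{r:area}
Admissibility is a real restriction. Let $d=m=1$, $\gamma=1/2$, $e_1=1$ and $e_2=\cos x$. Let $z$ be the pure area path whose characteristics follow the field $[V_1,V_2]=\frac12\cos x\,\partial_\xi$. Regular solutions then solve $\partial_tv=\partial_{xx}v+\frac12\cos x$. Starting from a small constant $c$, the solution $c+\frac12(1-e^{-t})\cos x$ of this linear equation becomes negative. Since the heat flow is an $L^1$-contraction, the defects of patched solutions are bounded away from zero.
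\end{remark}

\section{Brownian paths are admissible}\label{s:bm}

We first recover the It\^o form of the equation. For a stopping time $\tau$, let $\B^\tau$ be the rough path stopped at $\tau$.

\begin{lemma}\label{l:ito}
Let $u$ be an adapted process that is almost surely a subsolution on $[s,t_0]$ driven by $\B^\tau$. For every $\psi\in\TF$, almost surely, for all $t\in[s,t_0]$,
\begin{equation}\label{ito}
\begin{aligned}
\langle\chi_r,\psi\rangle\Big|_{r=s}^{r=t}={}&\int_s^t\langle\chi_r,\Phi'\Delta_x\psi\rangle\,dr-\int_{\{s<r\le t\}}\partial_\xi\psi\,dq\\
&+\sum_k\int_{s\wedge\tau}^{t\wedge\tau}\langle\chi_r,V_k\psi\rangle\,dB^k_r+\frac12\sum_k\int_{s\wedge\tau}^{t\wedge\tau}\langle\chi_r,V_k^2\psi\rangle\,dr .
\end{aligned}
\end{equation}
For a subsolution driven by $z\in H^1$, the same formula holds with $\sum_k\int_s^t\langle\chi_r,V_k\psi\rangle\dot z^k_r\,dr$ in place of the second line.
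\end{lemma}

\begin{proof}
Take deterministic partitions $(r_i)$ of $[s,t]$ with mesh tending to zero, and a flow cut off outside a large interval. Once the mesh is small enough, depending on the path, $\psi\circ X_{r,r_{i+1}}$ is a transported test function on $[r_i,r_{i+1}]$. These functions tend to $\psi$ in $C^2$, uniformly. Summing \eqref{kin}, we obtain the first line of \eqref{ito}, plus $o(1)$, plus
\[
\sum_i\langle\chi_{r_i},\psi\circ X_{r_i,r_{i+1}}-\psi\rangle .
\]
Insert the expansion \eqref{A2}. The remainders sum to $o(1)$, because $3\alpha>1$. The first order terms converge in probability to the It\^o integral. The second level of $\B^\tau$ over $[r_i,r_{i+1}]$ is $\frac12(r_{i+1}\wedge\tau-r_i\wedge\tau)I$ plus a martingale increment with variance $O((r_{i+1}-r_i)^2)$. Since $\langle\chi_{r_i},V_jV_k\psi\rangle$ is bounded and adapted, the second order terms converge in probability to the last term of \eqref{ito}. Both sides are continuous in $t$.

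If $z\in H^1$, the second level is at most $(\int_{r_i}^{r_{i+1}}|\dot z|)^2$, and the second order terms sum to $o(1)$.
\end{proof}

By \eqref{ibp}, the integrand in the last term of \eqref{ito} is
\begin{equation}\label{I}
\mathcal I_\psi(u):=\frac12\sum_k\int(V_k\psi)(x,u)\,\nabla\cdot(\sigma(u)e_k)\,dx .
\end{equation}
Set $g=\sum_k\nabla\cdot((\nabla\cdot e_k)e_k)$. If $\psi=\theta(\xi)$, an integration by parts gives
\begin{equation}\label{Itheta}
\mathcal I_\theta(u)=\frac12\int\Big(\sigma^2(u)\theta'(u)\sum_k(\nabla\cdot e_k)^2-\Theta(u)\,g\Big)dx,\qquad\Theta'=\sigma\sigma'\theta' .
\end{equation}
The additive constant in $\Theta$ is irrelevant, since $\int g=0$.

For a regular solution, \eqref{ito} applies to every $\psi$ that is smooth on $\{\xi>0\}$. Indeed, we may multiply $\psi$ by a cutoff equal to one near the range. Then $\langle\chi,\psi\rangle$ differs by a constant from $\int G(x,u)\,dx$, where $G(x,\xi)=\int_1^\xi\psi(x,\eta)\,d\eta$, and the other terms are given by \eqref{ibp} and \eqref{I}.

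We need two more tools. The first is an interpolation inequality. For $r,\delta,\mu>0$ there is $C$ such that every bounded $v\ge0$ with $v\vee2\in H^1$ and $\|v\|_1\le2\mu$ satisfies
\begin{equation}\label{interp}
\int v^r\le\delta\int_{\{v>2\}}v^{r-2}|\nabla v|^2+C .
\end{equation}
To see this, note that $f=(v^{r/2}-A^{r/2})_+$ vanishes outside a set of measure $2\mu/A$. By the H\"older and Sobolev inequalities, $\|f\|_{L^2}\le c_A\|\nabla f\|_{L^2}$ for large $A$, where $c_A\to0$ as $A\to\infty$.

The second tool is the approximate corrector. It requires no ellipticity.

\begin{lemma}\label{l:cor}
Let $L\varphi=\sum_k\nabla\cdot((e_k\cdot\nabla\varphi)e_k)$. For every $\delta>0$ there is $\ell\in C^\infty(\T^d)$ with $\|g+\frac12L\ell\|_1\le\delta$.
\end{lemma}

\begin{proof}
Let $Y^x$ be the diffusion with generator $L$ started at $x$, and let $W_t(x)=\int_0^t\E\,g(Y^x_s)\,ds$. By the smoothness of stochastic flows \cite[Chapter 4]{Kun}, $W$ is a smooth solution of $\partial_tW=LW+g$ with $W_0=0$. Hence
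\[
\frac12\frac d{dt}\|W\|_{L^2}^2=-\sum_k\int\big(|e_k\cdot\nabla W|^2+(\nabla\cdot e_k)\,e_k\cdot\nabla W\big)\le\frac14\sum_k\|\nabla\cdot e_k\|^2_{L^2},
\]
and so $\|W_t\|_{L^2}\le C\sqrt t$. For $\ell=\frac2t\int_0^tW_s\,ds$ we have $g+\frac12L\ell=W_t/t$. Take $t$ large.
\end{proof}

\begin{proposition}\label{p:bm}
We have $\p(\B\in\A)=1$ and $H^1([0,T];\R^n)\subset\A$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:G}, it suffices to consider one starting time, one smooth positive $u_0$ and one $\eps>0$. We take the starting time to be $0$ to simplify the notation. Let $\mu=\|u_0\|_1$, and assume $\eps<\mu/2$. Steps 0--4 treat Brownian motion.

\medskip\noindent\textbf{Step 0: The scheme.}
Fix $R>0$ and an interval $J=[a,b]$ containing the range of $u_0$, with $a<1$ and $b>2$. Let $\tau_R$ be the infimum of the times $t$ at which the norm of $\B$ on $[0,t]$ exceeds $R$, or $T$ if there is none. Then $\|\B^{\tau_R}\|\le R$. Let $t_i=iT/N$, with $T/N\le h_0(J,R)$.

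Define $v$ by solving the equation driven by $\B^{\tau_R}$ between the grid times, starting from $u_0$, and by setting $v_{t_i}=P_Jv_{t_i-}$ for $0<i<N$. By Lemma \ref{l:loc}, $v$ is an adapted patched solution with values in $[a/2,2b]$. The masses added and removed up to time $t$ are
\[
M^-_t=\sum_{t_i\le t}\int(a-v_{t_i-})_+,\qquad M^+_t=\sum_{t_i\le t}\int(v_{t_i-}-b)_+ ,
\]
where $0<i<N$. The defect of $v$ is $M_T$, with $M=M^-+M^+$. Let $\tau$ be the minimum of $\tau_R$ and the first grid time at which $M>\mu/2$. Then
\begin{equation}\label{mass}
\mu/2\le\|v_t\|_1\le3\mu/2\quad\text{for }t<\tau,\qquad M_\tau\le C_b .
\end{equation}
Here and below, constants are independent of $a$ and $R$. They depend on $b$ or $\ell$ only when this is indicated.

Let $\partial_\xi\psi\ge0$, and let $G$ be the primitive of $\psi$ as above. Apply \eqref{ito} between the grid times and use \eqref{q}. The stochastic integrands are bounded, so
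\begin{equation}\label{ent}
\begin{aligned}
\E\int G(x,v_\tau)+\E\int_0^\tau\!\!\int\partial_\xi\psi\,\Phi'(v)|\nabla v|^2+\E\sum_{t_i\le\tau}\int\big(G(x,v_{t_i-})-G(x,v_{t_i})\big)\qquad&\\
\le\int G(x,u_0)+\E\int_0^\tau\Big(\mathcal I_\psi(v)-\int\nabla\Phi(v)\cdot\nabla_x\psi\Big)dt .&
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 1: The removed mass.}
Take $\psi=\theta(\xi)$ smooth, with $\theta=0$ on $(0,1]$, $0\le\theta'\le1/\xi$, and $\theta'=1/\xi$ for $\xi\ge2$. Then $G\ge0$, $G=0$ on $(0,1]$, and the sum in \eqref{ent} is at least $\theta(b)M^+_\tau$. By \eqref{H1}, $2\gamma-1\le\max\{1,m\}$. So \eqref{Itheta} gives $\mathcal I_\theta(v)\le C\int(v+v^m)$. By \eqref{mass} and \eqref{interp} with $r=m$, this is bounded by a constant plus half of the dissipation in \eqref{ent}. Therefore
\begin{equation}\label{top}
\E M^+_\tau\le C/\theta(b),\qquad\text{where }\theta(b)\to\infty\text{ as }b\to\infty .
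\end{equation}

\medskip\noindent\textbf{Step 2: The added mass when $\gamma\ge1/2$.}
Take $\psi=\log\xi-\ell(x)$ with $\ell$ smooth. Then $|G|\le C_{b,\ell}$ for $0<\xi\le2b$. The sum in \eqref{ent} is at least $\log(1/a)M^-_\tau-\|\ell\|_\infty M_\tau$. Also $-\int\nabla\Phi(v)\cdot\nabla_x\psi=-\int\Phi(v)\Delta\ell\le C_{b,\ell}$. Hence
\begin{equation}\label{bot}
\log(1/a)\,\E M^-_\tau\le C_{b,\ell}+\E\int_0^\tau\mathcal I_\psi(v)\,dt .
\end{equation}
We claim that, for fixed $b$,
\begin{equation}\label{bot2}
\lim_{a\to0}\E M^-_\tau=0 .
\end{equation}
If $\gamma\ne1/2$, take $\ell=0$. Then \eqref{Itheta} gives
\begin{equation}\label{Ineg}
\mathcal I_\psi(v)\le C\int v^{2\gamma-1} .
\end{equation}
For $\gamma>1/2$ this is at most $C_b$, and \eqref{bot2} follows.

If $\gamma=1/2$, take $\ell$ from Lemma \ref{l:cor}. We have $V_k\psi=\xi^{-1/2}\beta_k$, where $\beta_k=\nabla\cdot e_k+\frac12e_k\cdot\nabla\ell$. Since $\sum_k\nabla\cdot(\beta_ke_k)=g+\frac12L\ell$, formula \eqref{I} becomes
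\[
\mathcal I_\psi(v)=\frac12\sum_k\int\beta_k\,\nabla\cdot e_k-\frac14\int\big(g+\tfrac12L\ell\big)\log v\le C_\ell+\frac\delta4\big(\log(2/a)+\log(2b)\big).
\]
By \eqref{bot}, $\limsup_{a\to0}\E M^-_\tau\le T\delta/4$. As $\delta$ is arbitrary, \eqref{bot2} holds.

\medskip\noindent\textbf{Step 3: The added mass when $\gamma<1/2$.}
By \eqref{bot} and \eqref{Ineg}, it suffices to prove
\begin{equation}\label{neg}
\E\int_0^\tau\!\!\int v^{2\gamma-1}\le C_b .
\end{equation}
Put $\Lambda=\lambda\gamma^2/(2-4\gamma)>0$. Apply \eqref{ito} with $\psi=\varphi(x)$. By \eqref{H2}, between the grid times and before $\tau$,
\[
d\int v\varphi=\int\big(\Phi(v)-\Lambda v^{2\gamma-1}\big)\Delta\varphi\,dt-\sum_k\int\sigma(v)\,e_k\cdot\nabla\varphi\,dB^k .
\]
Let $\bar v$ be the spatial mean of $v$, and let $H(v)=\frac12\int(v-\bar v)(-\Delta)^{-1}(v-\bar v)$. Apply It\^o's formula to the square of each Fourier coefficient and sum. By Bessel's inequality, the drift of $H(v)$ is at most
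\[
-\int\big(\Phi(v)-\Lambda v^{2\gamma-1}\big)(v-\bar v)+\frac12\sum_k\|\sigma(v)e_k\|^2_{L^2}\le C_b-\Lambda\bar v\int v^{2\gamma-1}.
\]
Since $(-\Delta)^{-1}$ is bounded on the mean-zero functions in $L^\infty$, the jump of $H(v)$ at $t_i$ is at most $C_b\|v_{t_i}-v_{t_i-}\|_1$. Take expectations, and use $H\ge0$ and \eqref{mass}. This gives \eqref{neg}, and hence \eqref{bot2}.

\medskip\noindent\textbf{Step 4: Conclusion.}
On the event $\{\tau_R=T,\ M_\tau<\eps\}$ we have $\tau=T$, and $v$ is a patched solution driven by $\B$ with defect less than $\eps$. Thus
\[
\p\big(\B\notin\mathcal O(0,u_0,\eps)\big)\le\p(\tau_R<T)+\eps^{-1}\E(M^-_\tau+M^+_\tau).
\]
The left side does not depend on $a$, $b$ or $R$. Let $a\to0$, then $b\to\infty$, then $R\to\infty$. By \eqref{top} and \eqref{bot2}, the probability is zero.

\medskip\noindent\textbf{Step 5: Paths in $H^1$.}
Use the same scheme, with $R=\|z\|$ and $\tau_R=T$. For $\psi=\psi(\xi)$, inequality \eqref{ent} holds without expectations, and with $\mathcal I_\psi(v)$ replaced by
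\[
\sum_k\dot z^k\int\Gamma(v)\,\nabla\cdot e_k,\qquad\Gamma(\xi)=\int_0^\xi\sigma\psi' .
\]
For the function $\theta$ of Step 1, we have $\Gamma\le C\xi^\gamma\one_{\{\xi>1\}}$. Therefore $|\dot z|\Gamma(v)\le C(|\dot z|^2v+v+v^m)$, and \eqref{top} follows as before. For $\psi=\log\xi$ we have $\Gamma(v)=v^\gamma/\gamma\le C_b$, and \eqref{bot2} follows. We conclude as in Step 4.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{t:wp} and \ref{t:cont}}]
By Lemma \ref{l:G} and Proposition \ref{p:bm}, $\A$ is a $G_\delta$ set of full Wiener measure that contains $H^1$, and hence is dense. The remaining claims follow from Proposition \ref{p:adm}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:wz}}]
We follow the rough path argument of \cite{LQZ}. Part (i) is a consequence of Theorems \ref{t:wp} and \ref{t:cont} and Proposition \ref{p:B}. Since $\B$ is almost surely a limit of smooth paths and lies in $\A$, the support is contained in the stated closure. Conversely, let $g$ be smooth. Then $g\in\A$, so $\Sol(u_0,\cdot)$ is continuous at $g$. Every neighbourhood of $g$ has positive probability, by Proposition \ref{p:B}. Hence $\Sol(u_0,g)$ belongs to the support.
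\end{proof}

In our notation, a \emph{stochastic kinetic solution} is an adapted process $u$, continuous in $L^1_+$ and of constant mass, with the following properties. First, $\E\iint\sigma^2(u)<\infty$, and $P_Ju\in L^2(\Omega\times[0,T];H^1)$ for every $J$. Second, there is a predictable measure $q$ satisfying \eqref{q} and $\E q([A,A+1];0,T)\to0$ as $A\to\infty$. Third, \eqref{ito} holds with $\tau=T$ for all $\psi\in C_c^\infty(\T^d\times(0,\infty))$. The identities \eqref{ibp} and \eqref{I} turn \eqref{ito} into the form used in \cite{FG24}. There the modes are scalar functions multiplied by the coordinate vectors.

\begin{proof}[\textbf{Proof of Theorem \ref{t:ito}}]
Let $u=\Sol(u_0,\B)$. The restriction of an admissible path to $[0,t]$ is admissible on that interval, and $u_t$ is a continuous function of this restriction. So $u$ is adapted, and Lemma \ref{l:ito} gives \eqref{ito}. For nondecreasing $\theta(\xi)\in\TF$ we deduce
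\begin{equation}\label{fin}
\E\langle\chi_t,\theta\rangle+\E\int_{\{r\le t\}}\theta'\,dq=\langle\chi_0,\theta\rangle+\E\int_0^t\mathcal I_\theta(u)\,dr .
\end{equation}
The right side is finite. By \eqref{q}, this gives the regularity of $P_Ju$.

If $\gamma\le1/2$, then $\E\iint\sigma^2(u)<\infty$ by conservation of mass. Otherwise, choose $\theta'$ with values in $[0,1]$, supported in $[1,A+1]$ and equal to one on $[2,A]$. Put $f=u\wedge A$. Then $\langle\chi,\theta\rangle\ge c\int f^2-C$ and $\langle\chi_0,\theta\rangle\le\int u_0^2$. By \eqref{Itheta} and \eqref{H1},
\[
\mathcal I_\theta(u)\le C\int f^{2\gamma}\le C\int(1+f^2+f^{m+1}).
\]
By \eqref{q} and \eqref{interp} with $r=m+1$, the last term is absorbed in the left side of \eqref{fin}. Gronwall's lemma then bounds $\E\iint(f^2+f^{m+1})$ uniformly in $A$. Hence $\E\iint\sigma^2(u)<\infty$.

Next, choose $\theta'$ with values in $[0,1]$, supported in $[A-1,A+2]$ and equal to one on $[A,A+1]$. Then \eqref{fin} and \eqref{Itheta} give
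\[
\E q([A,A+1];0,T)\le3\int(u_0-A+1)_++C\,\E\iint\sigma^2(u)\one_{\{u>A-1\}}\longrightarrow0 .
\]
Finally, let $\phi\in C_c^\infty(\T^d\times(0,\infty))$. Apply \eqref{ito} to $\int_0^\xi\phi(x,\eta)\,d\eta$, cut off between $A$ and $A+1$, and let $A\to\infty$. This shows that $\int_{\{r\le t\}}\phi\,dq$ is a limit in probability of adapted random variables. It is continuous in $t$, and hence predictable.
\end{proof}

\section{The Dirichlet problem}\label{s:dir}

We work in the setting of Theorem \ref{t:dir} and extend functions by zero outside $Q$. Let $K\subset Q$ be the union of the supports of the $e_k$. Let $\mathcal W$ be the space of smooth functions on $\T^d$ that are constant in a neighbourhood of $K$.

\begin{definition}\label{d:dir}
A \emph{solution of the Dirichlet problem} is a subsolution $u$ on $\T^d$ that vanishes outside $Q$ and has the following property. For every $\varphi\in\mathcal W$ that vanishes on $\partial Q$, the function $u^m\Delta\varphi$ is integrable and
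\begin{equation}\label{bal}
\int_Qu_t\varphi=\int_Qu_0\varphi+\int_0^t\!\!\int_Qu^m\Delta\varphi\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

Condition (i) of Definition \ref{d:sol}, applied to the extension by zero, imposes the zero trace on $\partial Q$. The balance \eqref{bal} replaces conservation of mass. We need the following local bound, which does not depend on the path.

\begin{lemma}\label{l:int}
Let $F\subset\T^d\setminus K$ be compact and let $\mu>0$. There are $p>m$ and $C$ such that $\int_0^T\int_Fv^p\le C$ for every patched solution $v$, driven by any path, whose mass and total jump are at most $\mu$.
\end{lemma}

\begin{proof}
For $m<1$ take $p=1$. For $m\ge1$, let $\eps=1/(4d)$ and $\theta(\xi)=1-(1+\xi)^{-\eps}$. Let $\zeta$ be a smooth cutoff, equal to one on $F$ and supported away from $K$, and let $N$ be a large even integer. The characteristics do not move outside $K$. So, after a cutoff in $\xi$, we may use the time-independent test function $\zeta^N\theta$ on each interval of $v$. Since $0\le\theta\le1$, this gives
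\[
\iint\zeta^N\theta'(v)\Phi'(v)|\nabla v|^2\le C+C\iint\zeta^{N-2}v^m .
\]
Hence $f=\zeta^{N/2}(v\vee1)^{(m-\eps)/2}$ satisfies $\int_0^T\|f\|^2_{H^1}\le C+C\iint\zeta^{N-2}v^m$. By the H\"older and Sobolev inequalities,
\[
\int\zeta^Nv^{m+\eps}\le\int f^2v^{2\eps}\le\mu^{2\eps}\|f\|^2_{L^{2/(1-2\eps)}}\le C\|f\|^2_{H^1}.
\]
If $(N-2)(m+\eps)\ge Nm$, Young's inequality absorbs the term $\zeta^{N-2}v^m$. Take $p=m+\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:dir}}]
Let $z\in\A$ and $\|u_0\|_1\le\mu$. We write $o(1)$ for quantities that vanish as $h\to0$, uniformly in $t$, in $z\in\A$, and in such $u_0$.

\medskip\noindent\textbf{Step 1: An approximation by killing.}
For $h=2^{-j}T$, define $u^h$ by solving the periodic equation between the times $ih$, and by multiplying the solution by $\one_Q$ at each $ih\in(0,T)$. We take $u^h$ right continuous. Let $\nu^h=\sum_i\one_{Q^c}u^h_{ih-}\,dx\otimes\delta_{ih}$ be the killed mass. Its total is at most $\mu$. By Proposition \ref{p:adm}, $u^h$ is a uniform limit of patched solutions with mass and total jump at most $2\mu$. So it satisfies the bound of Lemma \ref{l:int}.

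Each $\varphi\in\mathcal W$ is a constant plus a function that vanishes near $K$. Hence regular solutions satisfy $\frac d{dt}\int v\varphi=\int v^m\Delta\varphi$. By Lemma \ref{l:int} this identity passes to the limit, and
\begin{equation}\label{balh}
\int u^h_t\varphi=\int u_0\varphi+\int_0^t\!\!\int(u^h)^m\Delta\varphi-\int_{\{r\le t\}}\varphi\,d\nu^h,\qquad\varphi\in\mathcal W .
\end{equation}
Suppose that $\varphi\ge0$ is supported outside $\bar Q$. Using \eqref{balh} from the last killing time, together with H\"older's inequality, we get $\int u^h_t\varphi\le C_\varphi h^{1-m/p}$. With Lemma \ref{l:int} for $F=Q^c$, this implies $\int_0^T\int_{Q^c}(u^h)^m=o(1)$. Then \eqref{balh} gives $\int\varphi\,d\nu^h=o(1)$.

Thus, outside $Q$, the bounded measures $\nu^h$ and $u^h_t\,dx$ concentrate on $\partial Q$. It follows that, for every $\varphi\in\mathcal W$ vanishing on $\partial Q$,
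\begin{equation}\label{balo}
\int_Qu^h_t\varphi=\int_Qu_0\varphi+\int_0^t\!\!\int_Q(u^h)^m\Delta\varphi+o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: Uniqueness.}
Choose $\phi\in\mathcal W$ with $\phi>0$ and $\Delta\phi\le0$ in $Q$, and $\phi=0$ on $\partial Q$. To construct it, solve $-\Delta\phi_0=1$ in $Q$ with zero boundary values. Compose $\phi_0$ with a smooth concave function that vanishes at $0$ and is a positive constant on $[\frac12\min_K\phi_0,\infty)$, and extend the result smoothly to $\T^d$.

Let $u$ solve the Dirichlet problem. By Proposition \ref{p:adm}(ii), applied on each interval, $u\le u^h$. Subtract \eqref{bal} from \eqref{balo} and use $\Delta\phi\le0$. We obtain
\begin{equation}\label{unif}
0\le\int_Q(u^h_t-u_t)\phi\le o(1).
\end{equation}
This proves uniqueness.

\medskip\noindent\textbf{Step 3: Existence.}
By comparison, $u^{h/2}\le u^h\le\Sol(u_0,z)$. Let $u$ be the decreasing limit of the $u^h$. It vanishes outside $Q$ by Step 1, and it satisfies \eqref{bal} by \eqref{balo} and dominated convergence. So \eqref{unif} holds. The family $\{\Sol(u_0,z)_t\}_{t\le T}$ is compact in $L^1$, and therefore uniformly integrable. Together with Step 1 and \eqref{unif}, this shows that $u^h\to u$ in $L^1(\T^d)$, uniformly in time. In particular the jumps of $u^h$ tend to zero, and $u$ is continuous.

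Since $\psi\in\TF$ vanishes at $\xi=0$, the jump of $\langle\chi^h,\psi\rangle$ at a killing time is
\[
-\int_{Q^c}\int_0^\infty\partial_\xi\psi\;(u^h_{ih-}-\xi)_+\,d\xi\,dx .
\]
So killing only adds a nonnegative measure to $q$, and $u^h$ satisfies conditions (i) and (ii) of Definition \ref{d:sol}. By Lemma \ref{l:closed}, $u$ is a subsolution. The contraction property passes from $u^h$ to $u$.

\medskip\noindent\textbf{Step 4: Continuity.}
For fixed $h$, the function $u^h$ depends continuously on $(u_0,z)\in L^1_+(Q)\times\A$, by Proposition \ref{p:adm}(iii). The bound \eqref{unif} is uniform in $(u_0,z)$. Hence $u$ depends continuously on $(u_0,z)$ for the norm $\sup_t\int_Q|u_t|\phi$. Since $u\le\Sol(u_0,z)$ and $\Sol$ is continuous, the solutions are uniformly integrable along any convergent sequence of data. So the weight $\phi$ can be removed. The proof of Theorem \ref{t:wz} now applies without change.
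\end{proof}

By Lemma \ref{l:ito}, the solution of the Dirichlet problem driven by $\B$ also satisfies the It\^o equation \eqref{ito}.

\appendix
\section{Rough path estimates}\label{s:rp}

A rough path $z\in\RP$ has increments $z_{s,t}\in\R^n$ and a second level $\mathbf z_{s,t}\in\R^{n\times n}$. For smooth paths, $\mathbf z^{jk}_{s,t}=\int_s^tz^j_{s,r}\,dz^k_r$. The space $\RP$ is the closure of the smooth paths for the metric
\[
d_\alpha(z,z')=\sup_{s<t}\frac{|z_{s,t}-z'_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\mathbf z_{s,t}-\mathbf z'_{s,t}|}{(t-s)^{2\alpha}} .
\]
The following standard results are found in \cite[Chapters 10, 11 and 13]{FV} and \cite[Chapters 3, 8 and 9]{FH}.

\begin{proposition}
Let $\tilde V_1,\dots,\tilde V_n$ be smooth, compactly supported vector fields on $\T^d\times\R$. For $z\in\RP$, the equation $dX=\sum_k\tilde V_k(X)\circ dz^k$ generates a flow of smooth diffeomorphisms $X_{s,t}$, $s,t\in[0,T]$, with $X_{t,s}=X_{s,t}^{-1}$. For every $R$ there is $C$ such that, if $\|z\|,\|z'\|\le R$,
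\begin{equation}\label{A1}
\|X_{s,t}-\mathrm{id}\|_{C^2}\le C|t-s|^\alpha,\qquad\|X_{s,t}-X'_{s,t}\|_{C^2}\le C\,d_\alpha(z,z').
\end{equation}
For every smooth $\psi$ and $s<t$,
\begin{equation}\label{A2}
\Big\|\psi\circ X_{s,t}-\psi-\sum_kz^k_{s,t}\tilde V_k\psi-\sum_{j,k}\mathbf z^{jk}_{s,t}\tilde V_j\tilde V_k\psi\Big\|_\infty\le C_\psi(t-s)^{3\alpha}.
\end{equation}
\end{proposition}

If the fields are divergence-free, the flow preserves Lebesgue measure. This holds for smooth paths, and it extends to $\RP$ by \eqref{A1}.

\begin{proposition}\label{p:B}
Almost surely, $\B$ and all of its stopped paths belong to $\RP$, and the dyadic piecewise linear interpolations of $B$ converge to $\B$ in $d_\alpha$. Every nonempty open subset of $\RP$ has positive probability under the law of $\B$.
\end{proposition}

\end{document}
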